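\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\Horn}{Horn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^n_{\downarrow}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\title{On the possible symplectic eigenvalues of Riemannian means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhatia and Jain proved that the symplectic eigenvalues of a weighted Riemannian mean of $m$ positive definite matrices are log majorised by the weighted geometric mean of the symplectic spectra of these matrices. We ask which symplectic spectra actually occur, and give a complete answer for $m\ge 3$ with arbitrary weights, and for the geometric mean $A\#B.$ For $m\ge3$ the answer is log majorisation with one explicit exclusion. For $A\#B$ it is an additive problem of Horn type, which yields new inequalities when a symplectic eigenvalue is repeated. For $A\#_tB$ and $A^t,$ $0<t<1,$ we show that log majorisation is sufficient whenever the prescribed symplectic eigenvalues of the mean are distinct.
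\end{abstract}

\section{Introduction}

Let $\PP(2n)$ denote the set of real positive definite matrices of order $2n,$ and let $J=\left[\begin{smallmatrix}O&I\\-I&O\end{smallmatrix}\right].$ A real matrix $M$ is symplectic if $M^TJM=J.$ By Williamson's theorem, each $A\in\PP(2n)$ is brought by a symplectic congruence to the form $D\oplus D,$ with $D$ diagonal. The diagonal entries $d_1(A)\le\cdots\le d_n(A)$ of $D$ are the {\it symplectic eigenvalues} of $A.$ We work with their logarithms, and put
$$\ell(A)=\bigl(\log d_n(A),\ldots,\log d_1(A)\bigr).$$
This lies in $\Rd,$ the set of real $n$-vectors with decreasingly ordered coordinates.

Let $w_1,\ldots,w_m$ be positive weights with sum $1.$ The {\it Riemannian mean} $G(w,A_1,\ldots,A_m)$ of positive definite matrices $A_j$ is the unique positive definite solution $C$ of the equation
\begin{equation}\label{karcher}
\sum_{j=1}^m w_j\log\bigl(C^{-1/2}A_jC^{-1/2}\bigr)=0.
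\end{equation}
It commutes with congruences; see \cite{pdm}, \cite{hl}. For two matrices and the weights $(1-t,t)$ it is $A\#_tB=A^{1/2}(A^{-1/2}BA^{-1/2})^tA^{1/2}.$ In particular $I\#_tB=B^t,$ and $A\#B=A\#_{1/2}B$ is the geometric mean.

For $x,y\in\R^n$ the {\it majorisation} $x\prec y$ means that, for each $k,$ the sum of the $k$ largest coordinates of $x$ is at most the same sum for $y,$ with equality for $k=n.$ If the inequalities for $0<k<n$ are all strict, we say that $x$ is {\it strictly majorised} by $y.$ Bhatia and Jain \cite[Theorem 4]{bj} proved that
\begin{equation}\label{BJ}
\ell\bigl(G(w,A_1,\ldots,A_m)\bigr)\prec\sum_{j=1}^m w_j\,\ell(A_j).
\end{equation}
Their Theorems 1 and 3 are the cases of powers and of two matrices. Hiai and Lim \cite{hl} extended \eqref{BJ} to barycentres of probability measures. Further inequalities of Lidskii type for $A\#B$ are stated in \cite{jain}; we shall see in Section 6 that they cannot hold in that form.

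Some additive inequalities for symplectic eigenvalues are known to have converses. There is a Schur--Horn theorem \cite{bjsh}, and Paradan \cite{par} has found all possible symplectic spectra of a sum $A+B.$ Our aim is to do the same for Riemannian means.

Fix the weights and vectors $a^{(1)},\ldots,a^{(m)}\in\Rd,$ and let $\bar a=\sum w_ja^{(j)}.$ We call $c\in\Rd$ {\it attainable} if there exist $A_1,\ldots,A_m\in\PP(2n)$ such that
$$\ell(A_j)=a^{(j)}\quad(1\le j\le m),\qquad \ell\bigl(G(w,A_1,\ldots,A_m)\bigr)=c.$$
An index $k,$ $0\le k\le n,$ is {\it tight} if $c_1+\cdots+c_k=\bar a_1+\cdots+\bar a_k.$ Our first theorem describes the attainable vectors for three or more matrices.

\begin{theorem}\label{thm1}
Let $m\ge3.$ A vector $c\in\Rd$ is attainable if and only if the following two conditions hold.
\begin{itemize}
\item[(i)] $c\prec\bar a.$
\item[(ii)] There are no tight indices $p<q$ such that, on the set $\{p+1,\ldots,q\},$ the vector $c$ is constant and exactly one of the vectors $a^{(j)}$ is nonconstant.
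\end{itemize}
\end{theorem}

Condition (ii) is automatic when the coordinates of $c$ are distinct. In that case two matrices behave in the same way.

\begin{theorem}\label{thm2}
Let $m\ge2.$ A vector $c\in\Rd$ with distinct coordinates is attainable if and only if $c\prec\bar a.$ Consequently, for all weights and all $a^{(j)},$ the closure of the set of attainable vectors is $\{c\in\Rd:c\prec\bar a\}.$
\end{theorem}

\begin{corollary}\label{cor3}
Let $0<t<1,$ let $b,c\in\Rd,$ and suppose that $c$ has distinct coordinates. There exists $B\in\PP(2n)$ with $\ell(B)=b$ and $\ell(B^t)=c$ if and only if $c\prec tb.$
\end{corollary}

When $A\#B$ has repeated symplectic eigenvalues, there are restrictions of a new kind. Let $c$ take the values $\mu_1>\cdots>\mu_r$ with multiplicities $n_1,\ldots,n_r.$ Partition $n\times n$ matrices as $X=[X_{ij}]$ with $X_{ii}$ of order $n_i,$ and let $\CC(X)=X_{11}\oplus\cdots\oplus X_{rr}$ be the corresponding {\it pinching}.

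\begin{theorem}\label{thm4}
For all $a,b,c\in\Rd$ the following statements are equivalent.
\begin{itemize}
\item[(i)] There exist $A,B\in\PP(2n)$ with $\ell(A)=a,$ $\ell(B)=b$ and $\ell(A\#B)=c.$
\item[(ii)] There exist real symmetric $n\times n$ matrices $H$ and $K,$ with eigenvalues $a$ and $b$ respectively, such that $\CC(H+K)=2\diag(c).$
\end{itemize}
\end{theorem}

In Section 6 we write (ii) as a finite system of linear inequalities. Here is one family of consequences. For $p\ge2$ it does not follow from \eqref{BJ}.

\begin{corollary}\label{cor5}
If $\gamma$ is a symplectic eigenvalue of $A\#B$ of multiplicity $p,$ then for all positive integers $i,j$ with $i+j=p+1$
$$d_i(A)\,d_j(B)\le\gamma^2\le d_{n+1-i}(A)\,d_{n+1-j}(B).$$
\end{corollary}

Theorems \ref{thm1} and \ref{thm4} together solve the problem for the unweighted mean of any number of matrices. One weighted case is not settled here: $m=2,$ unequal weights, $n\ge3,$ and $c$ with a repeated coordinate.

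Section 2 treats equality in \eqref{BJ} and proves the necessity of the conditions in Theorem \ref{thm1}. Section 3 contains the lemmas for our construction, which is carried out in Section 4. Theorem \ref{thm4} is proved in Section 5, and Section 6 has some remarks.

We close this section with a reformulation used throughout. We write $\lambda(X)$ and $s(X)$ for the decreasingly ordered eigenvalues and singular values, $|X|=(X^TX)^{1/2},$ and $\widehat a=(a_1,a_1,\ldots,a_n,a_n).$ The vector $\one$ has all coordinates $1.$ Given $c,$ put
$$\Gamma=\diag(e^{c_1},\ldots,e^{c_n}),\qquad C=\Gamma\oplus\Gamma.$$
The symplectic eigenvalues of $A,$ each taken twice, are the singular values of $A^{1/2}JA^{1/2}$ (see \cite{bj}), and hence of $NJN^T$ whenever $A=N^TN.$ Since $C$ commutes with $J,$ for symmetric $X$ we have
\begin{equation}\label{sv}
\ell\bigl(C^{1/2}e^XC^{1/2}\bigr)=a\iff \log s\bigl(e^{X/2}JCe^{X/2}\bigr)=\widehat a.
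\end{equation}
If a mean $G$ has $\ell(G)=c,$ a symplectic congruence applied to all the $A_j$ makes $G=C.$ By \eqref{karcher} this says that
\begin{equation}\label{normal}
A_j=C^{1/2}e^{X_j}C^{1/2},\qquad \sum_j w_jX_j=0.
\end{equation}
Call a pair $(Y,Z)$ of real symmetric $n\times n$ matrices an {\it $a$-pair} if $\log s(e^Y\Gamma e^{-Z})=a.$ Then $X=2Y\oplus(-2Z)$ satisfies \eqref{sv}. So $c$ is attainable if there are $a^{(j)}$-pairs $(Y_j,Z_j)$ with
\begin{equation}\label{pairs}
\sum_jw_jY_j=\sum_jw_jZ_j=0.
\end{equation}

\section{The case of equality}

Let $V_k$ be the span of the basis vectors $e_1,\ldots,e_k,e_{n+1},\ldots,e_{n+k}.$

\begin{proposition}\label{equality}
Let $\ell(A_j)=a^{(j)}$ and $G(w,A_1,\ldots,A_m)=C.$ Suppose that $0<k<n$ is tight and $c_k>c_{k+1}.$ Then each $A_j$ leaves $V_k$ invariant, and the symplectic eigenvalues of its restriction to $V_k$ are the $k$ largest symplectic eigenvalues of $A_j.$
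\end{proposition}

\begin{proof}
For a symmetric matrix $X$ let $f_X(t)$ be twice the sum of the first $k$ coordinates of $\ell(C^{1/2}e^{tX}C^{1/2}).$ By the two-matrix case of \eqref{BJ}, $f_X$ is convex. By \eqref{sv},
$$f_X(t)=\log\bigl\|\wedge^{2k}\bigl(e^{tX/2}JCe^{tX/2}\bigr)\bigr\|,$$
where $\wedge^{2k}$ is the antisymmetric tensor power.

Let $\beta=e^{2(c_1+\cdots+c_k)}$ and $R=\beta^{-1}\wedge^{2k}(JC).$ As $JC$ is skew-symmetric, $R$ is symmetric. If $v$ is the exterior product of the basis vectors of $V_k,$ then $Rv=v,$ and the norm of $R$ on $v^\perp$ is $e^{c_{k+1}-c_k}<1.$ Define the symmetric matrix $\widetilde X$ by $\wedge^{2k}e^{tX}=e^{t\widetilde X}.$ The number $\kappa(X)=\langle v,\widetilde Xv\rangle$ is the trace of the compression of $X$ to $V_k,$ and so is linear in $X.$ Put $N=\widetilde X-\kappa(X)I$ and $u=Nv\in v^\perp.$ Then
$$e^{tN/2}Re^{tN/2}=R+tR_1+t^2R_2+O(t^3),$$
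where $R_1v=\frac12(I+R)u$ and $\langle v,R_2v\rangle=\frac14\langle u,(I+R)u\rangle.$ For small $t$ the norm of this matrix is its simple eigenvalue near $1.$ The second order perturbation formula gives for this eigenvalue
$$1+t^2\bigl(\langle v,R_2v\rangle+\langle R_1v,(I-R)^{-1}R_1v\rangle\bigr)+O(t^3),$$
the inverse being taken on $v^\perp.$ Hence
$$f_X(t)=\log\beta+t\kappa(X)+\frac{t^2}2\bigl\langle u,(I+R)(I-R)^{-1}u\bigr\rangle+O(t^3).$$
The operator $(I+R)(I-R)^{-1}$ is positive definite on $v^\perp.$ By convexity $f_X(1)\ge\log\beta+\kappa(X),$ and equality forces $u=0.$ In that case $v$ is an eigenvector of $\wedge^{2k}e^X,$ so that $e^XV_k=V_k.$

Now take the $X_j$ of \eqref{normal}. We have $\sum w_j\kappa(X_j)=0,$ while tightness says that $\sum w_jf_{X_j}(1)=\log\beta.$ So equality holds for each $X_j.$ Thus $A_j$ leaves $V_k$ invariant, and its restriction has determinant $\beta e^{\kappa(X_j)}=e^{f_{X_j}(1)}.$ The symplectic eigenvalues of this restriction are $k$ of those of $A_j,$ and they have the same product as the $k$ largest. So they are the $k$ largest.
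\end{proof}

We can now prove that the conditions in Theorem \ref{thm1} are necessary. Condition (i) is \eqref{BJ}. Suppose that $c$ is attained, with mean $C,$ and that $p<q$ violate (ii). On $\{p+1,\ldots,q\}$ the vector $\bar a$ is decreasing and nonconstant, and it has the same sum as the constant vector $c.$ So $\bar a_{p+1}>c_{p+1}$ and $\bar a_q<c_q.$ By (i) and tightness,
$$c_p\ge\bar a_p\ge\bar a_{p+1}>c_{p+1}\ \text{ if }p>0,\qquad c_{q+1}\le\bar a_{q+1}\le\bar a_q<c_q\ \text{ if }q<n.$$
By Proposition \ref{equality}, each $A_j$ leaves $V_q\cap V_p^\perp$ invariant, and its restriction $B_j$ has $\ell(B_j)=(a^{(j)}_{p+1},\ldots,a^{(j)}_q).$ The mean of the $B_j$ is a scalar matrix, so by \eqref{karcher} $\sum w_j\log B_j$ is scalar.

The vector $\ell(B)$ is constant if and only if $B^{1/2}J^TBJB^{1/2}$ is scalar; that is, if and only if $\log B+J^T(\log B)J$ is scalar. This is a linear condition on $\log B,$ and it holds for scalar matrices. Since it holds for all but one of the $B_j,$ it holds for that one too. This is a contradiction.

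\section{Some lemmas}

We use the following theorem of A. Horn \cite{horn} (see also \cite{lm}): if $x,a\in\R^n$ and $x\prec a,$ then there is a real upper triangular matrix with diagonal $e^x=(e^{x_1},\ldots,e^{x_n}),$ in this order, and singular values $e^a.$ We need a version with continuous dependence on $x.$ Note that strict majorisation by $a$ is an open condition in the hyperplane $\sum x_i=\sum a_i.$

\begin{lemma}\label{section}
Let $x^0$ have distinct coordinates and be strictly majorised by $a.$ On a neighbourhood of $x^0$ in this hyperplane there is a continuous map $x\mapsto T(x),$ where $T(x)$ is real upper triangular with diagonal $e^x$ and singular values $e^a.$
\end{lemma}

\begin{proof}
First let $x^0$ be decreasing. Choose $\varepsilon>0$ so that $y=x^0+\varepsilon(e_1-e_n)\prec a,$ and start with the matrix given by Horn's theorem for $y.$ For $i=1,\ldots,n-1$ in turn we change the $i$th diagonal entry to $e^{x_i}$ by plane rotations, as follows.

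Let $B$ be the current $2\times2$ diagonal block in the positions $i,i+1.$ At $x=x^0$ its first diagonal entry is $e^{x_i^0+\varepsilon}$ and its second is at most $e^{x^0_{i+1}}.$ So $s_1(B)>e^{x_i}>s_2(B)$ for $x$ near $x^0.$ The quadratic form $\|Bv\|^2-e^{2x_i}\|v\|^2$ is then nondegenerate and indefinite, and we can choose a unit null vector $v$ of it continuously in $x.$ Multiply the columns $i,i+1$ by the rotation whose first column is $v,$ and the rows $i,i+1$ by the rotation taking $Bv$ to $(e^{x_i},0)^T.$ This preserves the triangular form, the singular values, $\det B,$ and the other diagonal entries. After the last step the $n$th diagonal entry is $e^{x_n},$ since the determinant is unchanged.

The matrix so obtained has distinct real eigenvalues, and its eigenvectors can be chosen continuously. Applying the Gram--Schmidt process to them in any desired order, we get a continuous orthogonal similarity to a triangular matrix with the diagonal in that order. This gives the general case.
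\end{proof}

Let $\|\cdot\|_2$ be the Frobenius norm and $\cond(M)=\|M\|\,\|M^{-1}\|.$

\begin{lemma}\label{pert}
There is an absolute constant $\alpha$ such that, if $M$ is invertible and $\|F\|\le1/2,$ then
\begin{align*}
\bigl\|\log|(I+F)M|-\log|M|\bigr\|&\le2\|F\|,\\
\bigl\|\log|M(I+F)|-\log|M|\bigr\|_2&\le\alpha\bigl(1+\log\cond(M)\bigr)\|F\|_2.
\end{align*}
\end{lemma}

\begin{proof}
The first bound follows from $(1-\|F\|)^2|M|^2\le|(I+F)M|^2\le(1+\|F\|)^2|M|^2$ and the operator monotonicity of the logarithm. For the second let $W(t)=|M(I+tF)|^2,$ $0\le t\le1.$ Then $W'=E^TW+WE,$ where $E=(I+tF)^{-1}F$ and $\|E\|_2\le2\|F\|_2.$ In an orthonormal basis in which $W=\diag(\omega_1,\ldots,\omega_n),$ the entries of $(\log W)'$ are
$$\frac{\log\omega_i-\log\omega_j}{\omega_i-\omega_j}\,(\omega_jE_{ji}+\omega_iE_{ij});$$
see \cite[Section V.3]{ma}. Since $u/(1-e^{-u})\le1+u$ for $u>0,$ such an entry has modulus at most $(1+\log\cond W)(|E_{ij}|+|E_{ji}|).$ Now use $\cond W\le9\cond(M)^2$ and integrate.
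\end{proof}

For a pair $(Y,Z)$ put
$$\Phi(Y,Z)=Y-Z+\log\Gamma.$$
Taking determinants, we see that $\tr\Phi(Y,Z)=\sum a_i$ for every $a$-pair. Let $\Lambda=\diag(\frac{n-1}2,\frac{n-3}2,\ldots,-\frac{n-1}2),$ and let $\Xi_+$ and $\Xi_-$ be the matrices with entries $e^{\pm|c_i-c_j|}-1.$ The entrywise product is denoted by $\circ.$ The next lemma refines the familiar fact that the Iwasawa projection of \cite{kos} can be recovered as a limit from singular values.

\begin{lemma}\label{graded}
Let $T$ vary in a compact set of upper triangular matrices with $\log s(T)=a$ and positive diagonal $e^x.$ Let $E$ vary in a compact set of symmetric matrices, and put $Z=\tau\Lambda+E.$ For large $|\tau|$ there is a matrix $Y,$ depending continuously on $(T,E),$ such that $(Y,Z)$ is an $a$-pair and, uniformly,
\begin{equation}\label{asym}
\Phi(Y,Z)=\diag(x)+\Xi_\pm\circ E+O(1/|\tau|)\qquad\text{as }\tau\to\pm\infty.
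\end{equation}
\end{lemma}

\begin{proof}
Let $\tau\to+\infty,$ and let $E_0$ be the diagonal part of $E.$ As $\Lambda$ has simple eigenvalues, $Z=VDV^T,$ with $V$ orthogonal, $D$ diagonal, both continuous in $E,$ and
$$D=\tau\Lambda+E_0+O(\tau^{-1}),\qquad V=I+\tau^{-1}\Theta+O(\tau^{-2}).$$
Here $\Theta$ is skew-symmetric and $\Theta\Lambda-\Lambda\Theta=E-E_0.$ Define
$$Y=\log\bigl|Te^DV^T\Gamma^{-1}\bigr|.$$
Then $e^Y\Gamma e^{-Z}=QTV^T$ for some orthogonal $Q.$ So $(Y,Z)$ is an $a$-pair.

Write $\Gamma^{-1}V=WR,$ with $W$ orthogonal and $R$ upper triangular with positive diagonal part $R_0.$ This factorisation is smooth, so $R=\Gamma^{-1}+O(\tau^{-1})$ and $W=I+\tau^{-1}\Theta'+O(\tau^{-2})$ with $\Theta'$ skew-symmetric. Comparing the entries below the diagonal in $\Gamma^{-1}V\Gamma=W(R\Gamma),$ we find
\begin{equation}\label{theta}
\Theta'_{ij}=e^{c_j-c_i}\,\Theta_{ij},\qquad i>j.
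\end{equation}
Further, $Y=W\log|Te^DR^T|\,W^T.$

Consecutive diagonal entries of $D$ decrease by $\tau+O(1).$ Hence the off-diagonal entries of $e^DR^Te^{-D}$ and of $e^{-D}Te^D$ are $O(e^{-\tau}).$ It follows that, with matrices $F_i=O(e^{-\tau}),$
$$Te^DR^T=T(I+F_1)R_0e^D=(I+F_2)TR_0e^D=(I+F_2)\,e^{\diag(x)}R_0e^D\,(I+F_3).$$
By Lemma \ref{pert},
$$\log|Te^DR^T|=\diag(x)+\log R_0+D+O(\tau e^{-\tau}).$$
Conjugating by $W,$ we obtain
$$Y=\tau\Lambda+E_0+\diag(x)-\log\Gamma+(\Theta'\Lambda-\Lambda\Theta')+O(\tau^{-1}).$$
By \eqref{theta}, the symmetric matrix $\Theta'\Lambda-\Lambda\Theta'$ has zero diagonal and entries $e^{c_j-c_i}E_{ij}$ for $i>j.$ As $c$ is decreasing, this is \eqref{asym} with the upper sign.

The order of the $c_i$ was used only in the last sentence. For $\tau\to-\infty,$ let $\Pi$ be the permutation matrix that reverses the basis, so that $\Pi\Lambda\Pi=-\Lambda.$ Apply the same computation to $\Pi\Gamma\Pi,$ $\Pi E\Pi$ and the upper triangular matrix $\Pi T^T\Pi,$ and conjugate the result by $\Pi.$ The factor $e^{|c_i-c_j|}$ is then replaced by $e^{-|c_i-c_j|}.$
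\end{proof}

The last lemma is needed when only one of the $a^{(j)}$ is nonconstant. For symmetric $Z$ put
$$\Psi(Z)=\log|e^Z\Gamma^{-1}|-Z+\log\Gamma.$$
Then $\Psi(0)=0.$ For real $\nu,$ the pair $(\nu I+\log|e^Z\Gamma^{-1}|,\,Z)$ is a $\nu\one$-pair, and the value of $\Phi$ at it is $\nu I+\Psi(Z).$

\begin{lemma}\label{simple}
If $c$ is nonconstant, there exist $Z$ arbitrarily close to $0$ for which every diagonal block of $\Psi(Z)$ has simple eigenvalues.
\end{lemma}

\begin{proof}
The discriminant of the characteristic polynomial of a diagonal block of $\Psi(Z)$ is a real analytic function of $Z.$ So it suffices to find, for each block separately, one $Z$ at which it does not vanish.

Let the block have order $p.$ We take $Z$ supported on this block and one further coordinate. Since $\Psi$ does not change when $\Gamma$ is multiplied by a positive scalar, we may assume that $\Gamma=I_p\oplus[\rho]$ with $\rho\ne1.$ Let
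$$e^{2Z}=S=\begin{bmatrix}\diag(1,\ldots,p)&\one\\ \one^T&\sigma\end{bmatrix},\qquad g(u)=\sigma-\sum_{i=1}^p\frac1{i+u},$$
with $\sigma$ so large that $g(0)>0.$ The leading $p\times p$ block of $2\Psi(Z)$ is that of
$$\log(\Gamma^{-1}S\Gamma^{-1})-\log S=\int_0^\infty\bigl[(S+uI)^{-1}-(\Gamma^{-1}S\Gamma^{-1}+uI)^{-1}\bigr]du.$$
By the formula for the inverse of a block matrix, its entries are
$$\int_0^\infty\frac{\varphi(u)\,du}{(i+u)(j+u)},\qquad\text{where}\quad\varphi(u)=\frac1{g(u)+u}-\frac1{g(u)+\rho^2u}.$$
For $u>0$ the function $\varphi$ has the sign of $\rho-1.$ Replace $\varphi$ by $|\varphi|.$ By the integral form of the Cauchy--Binet formula, the minor with rows $i_1<\cdots<i_k$ and columns $j_1<\cdots<j_k$ is then
$$\int_{0<u_1<\cdots<u_k}\det\Bigl[\frac1{i_\alpha+u_\beta}\Bigr]\det\Bigl[\frac1{j_\alpha+u_\beta}\Bigr]\prod_{\beta}|\varphi(u_\beta)|\,du_\beta.$$
This is positive, because both Cauchy determinants are. By the Gantmacher--Krein theorem \cite[Chapter 5]{pin}, a matrix all of whose minors are positive has simple eigenvalues.
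\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

We begin with an observation. Let $n\ge2,$ and let $h$ be strictly majorised by $b.$ Stretch $h$ slightly away from the constant vector with the same sum. The result is still majorised by $b,$ and so equals $S_0b$ for a doubly stochastic matrix $S_0.$ Thus
\begin{equation}\label{ds}
h=Sb,\qquad S=(1-\varepsilon)S_0+\frac\varepsilon n\one\one^T,\quad 0<\varepsilon<1.
\end{equation}
For such an $S,$ the vector $Sa$ is strictly majorised by $a$ whenever $a$ is nonconstant.

The main step is to show that, once $m-2$ of the pairs have been suitably chosen, the other two can be chosen to solve \eqref{pairs}. We take them far out in opposite directions.

\begin{proposition}\label{main}
Let $m,n\ge2,$ and let $(Y_j,Z_j)$ be an $a^{(j)}$-pair for $3\le j\le m.$ Put $\Phi_0=\sum_{j\ge3}w_j\Phi(Y_j,Z_j).$ Suppose that
$$H=\log\Gamma-\CC(\Phi_0)$$
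has $n$ distinct eigenvalues, and that $\lambda(H)$ is strictly majorised by $w_1a^{(1)}+w_2a^{(2)}.$ Then $c$ is attainable.
\end{proposition}

\begin{proof}
One of $a^{(1)},a^{(2)}$ is nonconstant; let it be $a^{(1)}.$ Let $\mathcal B$ be a small closed ball about $0$ in the space of symmetric matrices of trace zero. Since $H$ is block diagonal with simple eigenvalues, for $\Delta\in\mathcal B$ we can write
$$H+\CC(\Delta)=U\diag(h)U^T,$$
where $U$ is block diagonal and orthogonal, and $U,h$ are continuous in $\Delta.$ Let $h^0$ be the value of $h$ at $\Delta=0.$

By \eqref{ds}, $h^0=w_1x^0+w_2y,$ where $x^0$ is strictly majorised by $a^{(1)}$ and $y\prec a^{(2)}.$ We may assume that $x^0$ has distinct coordinates. If $a^{(2)}$ is constant this is automatic. Otherwise $y$ is strictly majorised by $a^{(2)},$ and we can perturb $x^0$ and $y$ while keeping $w_1x^0+w_2y$ fixed. Put $x=x^0+(h-h^0)/w_1,$ so that $h=w_1x+w_2y.$ If $\mathcal B$ is small enough, Lemma \ref{section} gives an upper triangular $T_1,$ continuous in $\Delta,$ with diagonal $e^x$ and $\log s(T_1)=a^{(1)}.$ Fix also an upper triangular $T_2$ with diagonal $e^y$ and $\log s(T_2)=a^{(2)}.$

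Next choose symmetric matrices $E_1,E_2,$ continuous in $\Delta,$ such that
\begin{align}
w_1E_1+w_2E_2&=-\sum_{j\ge3}w_jZ_j,\label{E1}\\
w_1\,\Xi_+\circ E_1+w_2\,\Xi_-\circ E_2&=(\Delta-\Phi_0)-\CC(\Delta-\Phi_0).\label{E2}
\end{align}
This can be done entry by entry. Where $c_i\ne c_j,$ the entries of $\Xi_+$ and $\Xi_-$ differ, and the two equations have a unique solution. Where $c_i=c_j,$ both sides of \eqref{E2} vanish, and we take the entry of $E_1$ to be $0.$ Now put
$$Z_1=\frac\tau{w_1}U\Lambda U^T+E_1,\qquad Z_2=-\frac\tau{w_2}U\Lambda U^T+E_2.$$
By \eqref{E1}, $\sum_{j=1}^mw_jZ_j=0.$

Apply Lemma \ref{graded} to $(T_1,U^TE_1U)$ and $(T_2,U^TE_2U),$ and conjugate by $U.$ This conjugation fixes $\Gamma.$ It also commutes with the maps $E\mapsto\Xi_\pm\circ E,$ because $\Xi_\pm$ is constant on each block. For large $\tau$ we thus get $Y_1,Y_2,$ continuous in $\Delta,$ such that $(Y_j,Z_j)$ is an $a^{(j)}$-pair for every $j$ and
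\begin{align*}
\sum_{j=1}^mw_j\Phi(Y_j,Z_j)&=U\diag(h)U^T+(\Delta-\Phi_0)-\CC(\Delta-\Phi_0)+\Phi_0+O(1/\tau)\\
&=\log\Gamma+\Delta+O(1/\tau),
\end{align*}
uniformly on $\mathcal B.$ In other words, the continuous map $F(\Delta)=\sum_{j=1}^m w_jY_j$ satisfies $F(\Delta)=\Delta+O(1/\tau).$ Also,
$$\tr F(\Delta)=\sum_i\bigl(w_1a^{(1)}_i+w_2a^{(2)}_i\bigr)+\tr\Phi_0-\tr\log\Gamma=0,$$
since the sum on the right is $\tr H.$ So for large $\tau$ the map $\Delta\mapsto\Delta-F(\Delta)$ takes $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point. There $F(\Delta)=0,$ and \eqref{pairs} holds.
\end{proof}

Now let $c\prec\bar a.$ Cut $\{1,\ldots,n\}$ at all the tight indices. On each piece $c$ is strictly majorised by $\bar a,$ and the hypotheses of Theorem \ref{thm1} or \ref{thm2} are inherited. Solutions for the pieces can be put together by letting them act on the corresponding coordinate subspaces; this is the $s$-direct sum of \cite{bj}. The symplectic eigenvalues of such a sum are those of its summands, and by \eqref{karcher} the mean is computed summand by summand. A piece of length one is solved by scalar $2\times2$ matrices. So we may assume that $n\ge2$ and that $c$ is strictly majorised by $\bar a.$ In particular, some $a^{(j)}$ is nonconstant.

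We complete the proof of Theorem \ref{thm1} by considering two cases.

\vskip0.1in
\noindent{\it Case 1: at least two of the $a^{(j)}$ are nonconstant.} Relabel so that $a^{(1)}$ and $a^{(3)}$ are nonconstant. Write $c=S\bar a$ as in \eqref{ds}, and let $x^{(j)}=Sa^{(j)}.$ Then
$$h=c-\sum_{j\ge3}w_jx^{(j)}=S\bigl(w_1a^{(1)}+w_2a^{(2)}\bigr)$$
is strictly majorised by $w_1a^{(1)}+w_2a^{(2)},$ and $x^{(3)}$ is strictly majorised by $a^{(3)}.$ After a small change in $x^{(3)}$ that preserves these two properties, $h=c-\sum_{j\ge3}w_jx^{(j)}$ has distinct coordinates. By Horn's theorem and Lemma \ref{graded} with $E=0,$ for each $j\ge3$ there is an $a^{(j)}$-pair with $\Phi(Y_j,Z_j)$ as close as we wish to $\diag(x^{(j)}).$ The matrix $H$ of Proposition \ref{main} is then close to $\diag(h)$ and has the same trace. So the proposition applies.

\vskip0.1in
\noindent{\it Case 2: only one of the $a^{(j)}$ is nonconstant.} Let it be $a^{(1)}.$ By (ii), $c$ is nonconstant. For $j\ge3$ write $a^{(j)}=\nu_j\one,$ and let $\nu=\sum_{j\ge3}w_j\nu_j.$ Use the pairs described before Lemma \ref{simple}, with $Z_3=Z$ and $Z_j=0$ for $j>3.$ Then
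$$H=\log\Gamma-\nu I-w_3\,\CC(\Psi(Z)).$$
The vector $c-\nu\one$ is strictly majorised by $w_1a^{(1)}+w_2a^{(2)},$ and $\tr\Psi(Z)=0.$ So for small $Z$ the same strict majorisation holds for $\lambda(H),$ and different blocks of $H$ have disjoint spectra. By Lemma \ref{simple} we can choose $Z$ so that each block has simple eigenvalues. Again Proposition \ref{main} applies. This proves Theorem \ref{thm1}. \hfill$\blacksquare$

\vskip0.1in
For $m\ge3$ the first statement of Theorem \ref{thm2} is contained in Theorem \ref{thm1}. For $m=2$ it follows from \eqref{BJ} and Proposition \ref{main}, where now $H=\log\Gamma.$ If $\bar a$ is nonconstant, the vectors with distinct coordinates are dense in $\{c\in\Rd:c\prec\bar a\}.$ If $\bar a$ is constant, this set is $\{\bar a\},$ which is attained by scalar matrices. This gives the second statement. \hfill$\blacksquare$

\vskip0.1in
For Corollary \ref{cor3}, apply Theorem \ref{thm2} to the vectors $0$ and $b$ with the weights $(1-t,t).$ A matrix $A$ with $\ell(A)=0$ is symplectically congruent to $I.$ So we may take $A=I,$ and then $A\#_tB=B^t.$

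\section{Proof of Theorem \ref{thm4}}

For $x,y\in\Rd,$ let $\Horn(x,y)$ be the set of all $\lambda(X+Y),$ where $X,Y$ are real symmetric with $\lambda(X)=x$ and $\lambda(Y)=y.$ We use two known results.

\vskip0.1in
\noindent{\bf (A)} A vector $z\in\Rd$ lies in $\Horn(x,y)$ if and only if $\sum z_i=\sum x_i+\sum y_i$ and
\begin{equation}\label{hornineq}
\sum_{i\in\mathcal K}z_i\le\sum_{i\in\mathcal I}x_i+\sum_{i\in\mathcal J}y_i
\end{equation}
for all {\it Horn triples} $(\mathcal I,\mathcal J,\mathcal K).$ These are the triples of subsets of $\{1,\ldots,n\}$ of a common size $k<n$ for which $\pi(\mathcal K)\in\Horn(\pi(\mathcal I),\pi(\mathcal J)),$ where $\pi(\{i_1<\cdots<i_k\})=(i_k-k,\ldots,i_1-1).$ This is the solution of Horn's conjecture, due to Klyachko and to Knutson and Tao; see \cite[Theorems 1--3]{ful}.

\vskip0.1in
\noindent{\bf (B)} The set $\Horn(x,y)$ is also the set of all $\log s(MN),$ where $M,N$ are real with $\log s(M)=x$ and $\log s(N)=y.$ This is due to Alekseev, Meinrenken and Woodward \cite[Section 4]{amw}, the complex case being Klyachko's.

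\vskip0.1in
Fix a partition $n=n_1+\cdots+n_r.$ Let $\mathcal H(a)$ be the set of vectors
$$(\lambda(H_{11}),\ldots,\lambda(H_{rr})),\qquad H\text{ real symmetric},\quad\lambda(H)=a.$$
This set was described by Li and Poon \cite{lp}. Let $\mathcal T(a)$ be the set of vectors
$$(\log s(T_{11}),\ldots,\log s(T_{rr})),\qquad T\text{ real block upper triangular},\quad\log s(T)=a.$$
For vectors of length $2n$ we use the partition $2n=2n_1+\cdots+2n_r.$ For $z\in\R^{2n},$ let $\check z\in\R^n$ have the coordinates $(z_{2i-1}+z_{2i})/2.$ Statements of the following kind are familiar in work on Horn's problem (compare \cite{fflp}, \cite{lp}), and we include a proof.

\begin{lemma}\label{blocks}
{\rm (i)} $\mathcal H(a)=\mathcal T(a).$ \quad {\rm (ii)} If $\eta\in\mathcal T(\widehat a),$ then $\check\eta\in\mathcal H(a).$
\end{lemma}

\begin{proof}
Let $\theta\in\Rd$ be equal to $r-i$ on the $i$th block, and let $L=\diag(\theta).$ By first order perturbation theory, as $\tau\to\infty,$
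$$\lambda(H+\tau L)-\tau\theta\to(\lambda(H_{11}),\ldots,\lambda(H_{rr})),$$
uniformly for $\lambda(H)=a.$ So the compact set $\mathcal H(a)$ is the limit, in the Hausdorff metric, of the sets $\Horn(a,\tau\theta)-\tau\theta.$

By (B) and the QR decomposition, $\Horn(a,\tau\theta)$ consists of the vectors $\log s(Te^{\tau L})$ with $T$ block upper triangular and $\log s(T)=a.$ Uniformly in such $T$ we have $Te^{\tau L}=e^{\tau L}\CC(T)(I+O(e^{-\tau})).$ Hence
$$\log s(Te^{\tau L})-\tau\theta\to(\log s(T_{11}),\ldots,\log s(T_{rr})).$$
So the compact set $\mathcal T(a)$ is the limit of the same sets. This proves (i).

For a set $\mathcal I,$ let $\widehat{\mathcal I}=\{2i-1,2i:i\in\mathcal I\}.$ Then $\pi(\widehat{\mathcal I})=2\,\widehat{\pi(\mathcal I)}.$ Passing from a matrix $X$ to $2(X\oplus X),$ we see that $(\widehat{\mathcal I},\widehat{\mathcal J},\widehat{\mathcal K})$ is a Horn triple whenever $(\mathcal I,\mathcal J,\mathcal K)$ is. By (A), therefore, $z\in\Horn(\widehat a,\tau\widehat\theta)$ implies $\check z\in\Horn(a,\tau\theta).$ If $\eta\in\mathcal T(\widehat a),$ choose $z_\tau\in\Horn(\widehat a,\tau\widehat\theta)$ with $z_\tau-\tau\widehat\theta\to\eta.$ Then $\check z_\tau-\tau\theta\to\check\eta,$ and (ii) follows.
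\end{proof}

We now take the partition determined by $c.$ For $\xi\in\R^n,$ let $\xi^*$ be the vector obtained from $2c-\xi$ by reversing the order within each block. Since we may conjugate $K$ by a block diagonal orthogonal matrix, statement (ii) of Theorem \ref{thm4} is equivalent to this:
\begin{equation}\label{xi}
\text{there exists }\xi\in\mathcal H(a)\text{ with }\xi^*\in\mathcal H(b).
\end{equation}

Assume statement (i) of the theorem. By \eqref{sv} and \eqref{normal} there is a symmetric $X$ such that the matrices
$$S_1=e^{X/2}JCe^{X/2},\qquad S_2=e^{-X/2}JCe^{-X/2}$$
have $\log s(S_1)=\widehat a$ and $\log s(S_2)=\widehat b.$ Their product is
$$S_1S_2=-e^{X/2}C^2e^{-X/2}.$$
So $-S_1S_2=Ne^{2\diag(\widehat c)}N^{-1}$ for some real $N.$ Take QR decompositions $N=UR$ and $S_2U=VT_2,$ and put $T_1=-U^TS_1V.$ Then $T_1T_2=Re^{2\diag(\widehat c)}R^{-1}$ is upper triangular, with diagonal blocks $e^{2\mu_i}I_{2n_i}.$ Hence $T_1$ is upper triangular too, and
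$$(T_2)_{ii}=e^{2\mu_i}(T_1)_{ii}^{-1}.$$
Let $\eta\in\mathcal T(\widehat a)$ and $\zeta\in\mathcal T(\widehat b)$ be the vectors associated with $T_1$ and $T_2.$ The last equation shows that $\check\zeta=(\check\eta)^*.$ By Lemma \ref{blocks}(ii), \eqref{xi} holds with $\xi=\check\eta.$

Conversely, assume \eqref{xi}. By Lemma \ref{blocks}(i) there are block upper triangular $n\times n$ matrices $T_1,T_2$ with $\log s(T_1)=a$ and $\log s(T_2)=b,$ such that $(T_2)_{ii}$ and $e^{2\mu_i}(T_1)_{ii}^{-1}$ have the same singular values for each $i.$ Multiplying $T_2$ on both sides by block diagonal orthogonal matrices, we make these blocks equal. Then $T_1T_2$ is block triangular with the distinct scalar blocks $e^{2\mu_i}I$ on its diagonal. So $T_1T_2=N\Gamma^2N^{-1}$ for some real $N.$ With $M=T_1^{-1}N\Gamma$ we have
$$T_1=N\Gamma M^{-1},\qquad T_2=M\Gamma N^{-1}.$$
Let $Y=\log|N|$ and $Z=\log|M|.$ By the polar decomposition,
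$$s(T_1)=s(e^Y\Gamma e^{-Z}),\qquad s(T_2)=s(e^Z\Gamma e^{-Y})=s(e^{-Y}\Gamma e^Z).$$
Thus $(Y,Z)$ is an $a$-pair and $(-Y,-Z)$ is a $b$-pair. They satisfy \eqref{pairs} with the weights $(\frac12,\frac12).$ This proves Theorem \ref{thm4}. \hfill$\blacksquare$

\vskip0.1in
To obtain Corollary \ref{cor5}, let $H_0$ and $K_0$ be the $p\times p$ diagonal blocks of $H$ and $K$ belonging to the value $\log\gamma.$ As $H_0+K_0=(2\log\gamma)I,$ we have $\lambda_i(H_0)+\lambda_j(K_0)=2\log\gamma$ for $i+j=p+1.$ By Cauchy's interlacing theorem,
$$\log d_{p+1-i}(A)\le\lambda_i(H_0)\le\log d_{n+1-i}(A),$$
and similarly for $K_0$ and $B.$ Adding gives both inequalities.

\section{Some remarks}

\noindent{\bf 1.} The condition in Theorem \ref{thm4} can be tested by linear programming. With $\theta$ as in Lemma \ref{blocks}, a vector $\xi$ lies in $\mathcal H(a)$ if and only if it is decreasing within each block, $\sum\xi_i=\sum a_i,$ and
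$$\sum_{i\in\mathcal K}\xi_i\le\sum_{i\in\mathcal I}a_i\quad\text{for all Horn triples with}\quad\sum_{i\in\mathcal K}\theta_i=\sum_{i\in\mathcal J}\theta_i.$$
These inequalities pass to the limit in the proof of that lemma, so they are necessary. For every other Horn triple $\sum_{\mathcal K}\theta_i<\sum_{\mathcal J}\theta_i,$ by \eqref{hornineq} with $x=0.$ So they imply that $\xi+\tau\theta\in\Horn(a,\tau\theta)$ for all large $\tau,$ and they are sufficient. Thus \eqref{xi} asks for a solution of an explicit finite linear system.

\vskip0.1in
\noindent{\bf 2.} Theorem \ref{thm1} is false for $m=2,$ whatever the weights. Let $n=2.$ The only case not covered by Theorem \ref{thm2} is that of a constant $c\prec\bar a.$ After scaling, and interchanging the matrices if necessary, we have $a=(\alpha,-\alpha),$ $b=(\beta,-\beta),$ $c=0$ and $t\le1/2.$ The equation $A\#_tB=I$ says that $A^{-1}=B^{t/(1-t)}.$ Also $\ell(A^{-1})=a,$ and $\ell$ vanishes at a matrix if and only if it vanishes at its nonzero powers. For $t=1/2,$ therefore, $c$ is attainable if and only if $\alpha=\beta.$ For $t<1/2,$ Corollary \ref{cor3} shows that it is attainable if and only if
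$$\alpha=\beta=0\qquad\text{or}\qquad0<(1-t)\alpha\le t\beta.$$
This completes the solution for $n=2.$

For larger $n$ there are further obstructions that depend on $t.$ The multiplicity of $1$ as a symplectic eigenvalue of $A$ is half the nullity of $J^TAJ-A^{-1}.$ For a positive integer $p,$ the rank of $P^p-Q^p$ is at most $p$ times that of $P-Q.$ So if $1$ has multiplicity $n-k$ for $I\#_{1/p}B=B^{1/p},$ then it has multiplicity at least $n-pk$ for $B.$ We do not know a full description of the attainable vectors with repeated coordinates for $m=2,$ $t\ne1/2$ and $n\ge3.$

\vskip0.1in
\noindent{\bf 3.} By Theorem \ref{thm2}, every non-strict inequality between continuous functions of $\ell(A),$ $\ell(B)$ and $\ell(A\#B)$ that holds for all $A,B$ is a consequence of \eqref{BJ}. Theorem 3 of the arXiv version of \cite{jain} states that, for $i_1<\cdots<i_k,$
$$\prod_{j=1}^kd_{i_j}(A)\,d_j(B)\le\prod_{j=1}^kd_{i_j}^2(A\#B)\le\prod_{j=1}^kd_{i_j}(A)\,d_{n-j+1}(B).$$
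This is not a consequence of \eqref{BJ}, and its failure can also be seen directly. For $B=I$ and $k=1$ it would give $d_i^2(A^{1/2})=d_i(A)$ for all $i.$ But if $A=P^2\oplus Q^2$ with $P,Q$ positive definite, then
$$\sum_id_i^2(A)-\sum_id_i^4(A^{1/2})=\tr P^2Q^2-\tr(PQ)^2=\tfrac12\|PQ-QP\|_2^2,$$
which is positive unless $P$ and $Q$ commute.

\end{document}
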